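\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\usepackage{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\newcommand{\newpar}{\subsection{}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shJ}{\mathcal{J}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title{A sharp effective form of a conjecture by Schnell}
\author{Claude}
\date{Autonomous unpublished manuscript}

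\begin{abstract}
Let $f\colon X\to Y$ be an algebraic fiber space and $H$ an ample divisor on $Y$. Schnell conjectured that if $m_0K_X-f^*H$ is pseudo-effective, then $mK_X-f^*H$ is effective for large and divisible $m$. This is now known, through the existence of good minimal models. We determine how large $m$ has to be. For fibers of Kodaira dimension zero, the optimal bound is $m>(\dim Y+1)m_0+1$. It is a special case of a bound for arbitrary fibers that is optimal for pairs.
\end{abstract}
\maketitle

\section{Introduction}

\newpar
Let $f\colon X\to Y$ be an algebraic fiber space, that is, a surjective morphism with connected fibers between smooth complex projective varieties. Suppose that its very general fiber $F$ has $\kappa(F)\geq0$, and that $m_0K_X-f^*H$ is pseudo-effective for an ample divisor $H$ on $Y$ and some $m_0>0$. While studying a conjecture of Campana and Peternell \cite{CP}, Schnell predicted that $mK_X-f^*H$ is then effective for all sufficiently large and divisible $m$. He proved this when $K_Y$ is pseudo-effective \cite[Thm.~12.1]{Schnell}.

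Kim \cite{Kim} weakened the condition on $Y$, and explained that no condition is needed when $F$ has a good minimal model. A proof of the prediction was proposed by Zou \cite{Zou}. Recent preprints by OpenAI establish the existence of good minimal models \cite{OA1,OA2}, and both conjectures in general \cite{OA3}. The statements in these works do not say which values of $m$ can be used.

\begin{problem}
Find the best lower bound on $m$ that makes $mK_X-f^*H$ effective, subject to the necessary condition $H^0(F,mK_F)\neq0$.
\end{problem}

\newpar
Put $d=\dim Y$ and $k=\kappa(F)$, and choose $r$ so that the map given by $\abs{rK_F}$ has an image of dimension $k$. In this note, we show that
\[
 m>(kr+1)\bigl((d+1)m_0+1\bigr)
\]
is enough (Theorem~\ref{thm:main}). There is no restriction on $Y$, and $H$ is not required to have any sections. In the case $k=0$, to which Schnell reduces the Campana--Peternell conjecture, the bound reads $m>(d+1)m_0+1$, and it is optimal for every $d$. The same bound holds for pairs, and there it is optimal for every $d$ and every $k$. We also show that $m\geq m_0+c$ is enough, for a constant $c$ that depends only on $\dim X$ (Theorem~\ref{thm:additive}).

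\newpar
The main work lies in Proposition~\ref{prop:point}. It says that a general point of $Y$ can be made an isolated log canonical center by using only $d+\eps$ copies of $H$. This is a statement of the kind that appears in work on Fujita's freeness conjecture. The method of Angehrn and Siu \cite{AS} uses $d(d+1)/2+\eps$ copies; see \cite{Helmke,GL} for improvements.

Our proof minimizes a function of valuations and bases. The function is modeled on Li's normalized volume \cite{Li} and on the basis-type divisors of Fujita and Odaka \cite{FO}, and the way in which we add two valuations comes from Xu and Zhuang \cite{XZ}. I believe that a similar minimization, combined with the Brunn--Minkowski inequality, also occurs in recent work on Fujita's conjecture that I was unable to consult. I therefore claim no priority for the method, and give the argument in full.

\section{A reformulation of the problem}

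\newpar\label{par:setup}
From now on, $f\colon X\to Y$ is an algebraic fiber space with $d=\dim Y\geq1$, and $H$ is an ample Cartier divisor on $Y$. We allow a $\QQ$-divisor $\Delta$ on $X$ with simple normal crossing support and coefficients in $[0,1]$. Put
\[
 D=K_X+\Delta,\qquad D_F=D\vert_F,\qquad k=\kappa(F,D_F),
\]
and assume that $k\geq0$. An integral divisor class is called effective if it has a nonzero section. We write $L\succeq L'$ when $L-L'$ is pseudo-effective.

By \cite{OA1,OA2}, every projective log canonical $\QQ$-pair with pseudo-effective log canonical divisor has a good minimal model. We use this only for $(F,\Delta\vert_F)$. Theorem~\ref{thm:main} is therefore independent of these preprints whenever such a model is known otherwise, for instance if $\dim F\leq3$, or if $\Delta=0$ and $F$ is of general type.

\newpar\label{par:r}
Call a nef $\QQ$-Cartier divisor $A$ on a projective variety \emph{large} if there is a dense open set $U$ such that
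\[
 A^{\dim C}\cdot C\geq1
\]
for every positive-dimensional subvariety $C$ that meets $U$. Nef and big Cartier divisors are large, by Kodaira's lemma. Birational pullbacks of large divisors are large. If $A$ is large, $A'$ is nef, and $A'-A$ is $\QQ$-effective, then $A'$ is large.

The section ring of $D_F$ is finitely generated. Let $V$ be its Proj, and let $A_V$ be the natural ample $\QQ$-divisor on $V$. \emph{We fix an integer $r\geq1$ such that $rA_V$ is large.} For $k=0$, this is no condition. In general, each of the following is sufficient.
\begin{enumerate}
\item The divisor $r\Delta$ is integral and $\abs{rD_F}$ has an image of dimension $k$. Indeed, the moving part of $\abs{rD_F}$ then comes from a free and big divisor $A'$ on a birational model of $V$, and $rA_V-A'$ is $\QQ$-effective.
\item The divisor $rA_V$ is Cartier. For example, we can take $r=1$ if $\Delta=0$ and $K_F$ is nef and big.
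\end{enumerate}

\newpar
Our first step is to lift sections from the fiber.

\begin{lemma}\label{lem:lift}
Let $\sigma>0$ be a rational number such that $K_Y+\sigma H$ is big. There is an integer $N\geq1$ such that $\abs{N(D+\sigma f^*H)}$ restricts to the complete system $\abs{ND_F}$, and the moving part of the latter is the pullback of $NA_V$.
\end{lemma}

\begin{proof}
By flattening \cite[Lem.~7.3]{Viehweg}, there is a birationally equivalent algebraic fiber space $f_1\colon X_1\to Y_1$ such that every divisor whose image in $Y_1$ has codimension at least two is exceptional over $X$. We may assume that $X_1\to X$ is a log resolution. Let $\Delta_1$ be the strict transform of $\Delta$ plus the reduced exceptional divisor. Choose a divisible $N_0$ such that the section ring of $N_0D_F$ is generated in degree one.

The sheaf $\mathscr E=f_{1*}\shO\bigl(N_0(K_{X_1/Y_1}+\Delta_1)\bigr)$ is weakly positive \cite[Thm.~1.1]{Fujino}, and $K_{Y_1}+\sigma H$ is big. So for some $b\geq1$, the reflexive hull of
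\[
 \operatorname{Sym}^b\mathscr E\otimes\shO\bigl(bN_0(K_{Y_1}+\sigma H)\bigr)
\]
is generically generated by global sections. Under multiplication, these give rational sections on $X_1$ whose poles are exceptional over $X$. They descend to sections of $bN_0(D+\sigma f^*H)$, and we can take $N=bN_0$.
\end{proof}

\newpar\label{par:model}
Fix $\sigma$ and $N$ as in the lemma. Choose a model
\[
 X'\xrightarrow{\ g\ }Z\xrightarrow{\ h\ }Y
\]
of the relative Iitaka fibration of $D$ over $Y$, with $Z$ smooth and $X'\to X$ a log resolution. The very general fiber of $h$ is birational to $V$. We arrange that the moving part of $\abs{N(D+\sigma f^*H)}$ is the pullback of a free divisor on $Z$, and that every divisor on $X'$ whose image in $Z$ has codimension at least two is exceptional over $X$.

Put $D'=K_{X'}+\Delta'$, where $\Delta'$ is the strict transform of $\Delta$ plus the reduced exceptional divisor. This is the pullback of $D$ plus an effective exceptional divisor. Let $A$ be $r/N$ times the free divisor above. Then $A$ is nef, its restriction to the very general fiber of $h$ is large, and
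\begin{equation}\label{eq:A}
 rD'+g^*(r\sigma h^*H-A)\succeq0.
\end{equation}

Now fix $m\geq1$ such that $m\Delta$ is integral and $H^0(F,mD_F)\neq0$. Then $mD'$ is linearly equivalent to an integral divisor $\Theta$ whose horizontal part over $Z$ is effective. Write
\[
 \Theta=m(g^*D_Z+R),
\]
where $D_Z$ is the largest $\QQ$-divisor on $Z$ for which $R$ is effective over the complement of a subset of codimension two. Thus every prime divisor on $Z$ is dominated by a prime divisor on $X'$ that does not occur in $R$.

\newpar
Pseudo-effectivity descends to $Z$. This is where the good minimal model matters; the argument follows the proof of \cite[Thm.~1.3(2)]{Kim}.

\begin{lemma}\label{lem:descent}
Let $c\geq0$ and let $L$ be an $\RR$-divisor on $Z$. If $cD'+g^*L$ is pseudo-effective, then so is $\Lambda=cD_Z+L$.
\end{lemma}

\begin{proof}
Let $G$ be a very general fiber of $g$. Since $(F,\Delta\vert_F)$ has a good minimal model, $D'\vert_G\sim_{\QQ}R\vert_G$ has numerical dimension zero. Its class therefore contains exactly one closed positive current \cite[Prop.~3.13]{Boucksom}.

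Choose a closed positive current $[g^*\Lambda+cR]+dd^c\varphi$ on $X'$. On almost every fiber $G$, it restricts to $c[R\vert_G]$, and so $\varphi$ is constant there. Hence $\varphi=g^*\psi$ almost everywhere. The function $\psi$ defines a singular metric on $\Lambda$ whose local weights become plurisubharmonic on the complement of $R$ in $X'$. These weights are therefore plurisubharmonic on a dense Zariski-open subset of $Z$.

A general point of any prime divisor on $Z$ has a preimage outside the support of $R$ at which $g$ is flat, hence open. So the weights are bounded above near that point. They consequently extend as plurisubharmonic functions, first in codimension one and then to all of $Z$.
\end{proof}

\newpar
The canonical bundle formula, used as in \cite{FM}, now turns our problem into one about a single adjoint line bundle on $Z$.

\begin{lemma}\label{lem:round}
There is an integral divisor $L_m\succeq(m-1)D_Z$ on $Z$ with the following property: if $K_Z+L_m-h^*H$ is effective, then so is $mD-f^*H$.
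\end{lemma}

\begin{proof}
We have $K_{X'}+\Delta'-R\sim_{\QQ}g^*D_Z$. Over the generic point of $Z$, the pair $(X',\Delta'-R)$ is sub-lc, and $R$ is effective of Iitaka dimension zero. So $g$ is an lc-trivial fibration for this pair. Let $B=\sum b_PP$ be its discriminant: $1-b_P$ is the log canonical threshold of $g^*P$ over the generic point of $P$. The moduli part $D_Z-K_Z-B$ is the pushforward of a nef divisor on a higher model \cite[Thm.~3.6]{FG}, hence pseudo-effective. Therefore
\[
 L_m=\lceil mD_Z-B\rceil-K_Z
\]
satisfies $L_m\succeq(m-1)D_Z$.

Consider the integral divisor $\Theta-g^*(K_Z+L_m)$. Its horizontal part is effective. Let $E$ be a prime divisor that maps onto a prime divisor $P\subset Z$, and let $\rho\geq0$ and $e\geq1$ be its coefficients in $R$ and $g^*P$. The definition of $b_P$ gives $-\rho+(1-b_P)e\leq1$. The coefficient of $E$ in $\Theta-g^*(K_Z+L_m)$ is thus strictly greater than
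\[
 m\rho+(b_P-1)e\geq-1.
\]
Being an integer, it is nonnegative. All remaining components are exceptional over $X$, and so the assertion follows by pushing forward to $X$.
\end{proof}

\section{The main result}

\newpar
We keep the notation of \S\ref{par:setup} and \S\ref{par:r}.

\begin{theorem}\label{thm:main}
Suppose that $m_0(K_X+\Delta)-f^*H$ is pseudo-effective for a real number $m_0>0$. Let $m$ be an integer such that $m\Delta$ is integral, $H^0(F,mD_F)\neq0$, and
\[
 m>(kr+1)\bigl((d+1)m_0+1\bigr).
\]
Then $m(K_X+\Delta)-f^*H$ is effective. More precisely, if $K_Y+\sigma H$ is pseudo-effective for some $\sigma\geq0$, it is enough that
\begin{equation}\label{eq:bound}
 m>(d+1)m_0+1+kr(\sigma m_0+1).
\end{equation}
\end{theorem}

The divisor $K_Y+(d+1)H$ is nef by the cone theorem, and so the first bound is the case $\sigma=d+1$ of the second. Under Schnell's hypothesis that $K_Y$ is pseudo-effective, we obtain $m>(d+1)m_0+kr+1$.

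\newpar
The plan is to produce a section of $K_Z+L_m-h^*H$ by two applications of Nadel's vanishing theorem. One finds a section on a fiber of $h$, and the other extends it to $Z$. Each needs a divisor whose multiplier ideal isolates a point, and to reach \eqref{eq:bound}, these divisors must be as small as they are on projective space.

\begin{proposition}\label{prop:point}
Let $W$ be a smooth projective variety of dimension $n\geq1$, let $A$ be a large and ample $\QQ$-divisor on $W$, and let $t>n$. For a general point $y\in W$, there is an effective $\QQ$-divisor $\Gamma$ such that $tA-\Gamma$ is ample and the multiplier ideal $\shJ(\Gamma)$ equals $\mathfrak m_y$ near $y$.
\end{proposition}

The proof takes up the next four paragraphs, which have their own notation.

\newpar\label{par:min}
We first set up the minimization. Embed $W$ by a very ample divisor $\ell A$, and let $U\subset W$ be the complement of a hyperplane section. Let $R_e\subset\CC[U]$ be the space of functions given by polynomials of degree at most $e$. Choose $n<\theta<t'<t$, and put $\tau=t'/\ell$. For a sufficiently big integer $q$, the numbers $\lambda=\ell q$ and $b=q+\ell^n+n$ satisfy
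\begin{equation}\label{eq:constants}
 \lambda\tau>b\theta.
\end{equation}
These constants are now fixed. We also need a small $\delta>0$, and an integer $M$ that is big in terms of $\delta$.

A basis $\phi=(\phi_0=1,\phi_1,\phi_2,\dots)$ of $R_M$ is \emph{admissible} if its first $\dim R_e$ members span $R_e$ for each $e\leq M$. Let $e_j$ be the least $e$ with $\phi_j\in R_e$; it depends only on $j$. Given $y\in U$, consider
\[
 \Psi(u,v,\phi)=\bigl(\tau u+a(v)\bigr)^{\theta}\sum_j\exp\bigl(-ue_j-v(\phi_j)\bigr).
\]
Here $u\geq\delta$, the basis $\phi$ is admissible, and $v$ is a quasi-monomial valuation, possibly trivial, whose center on $W$ contains $y$. The number $a(v)$ is its log discrepancy. We refer to \cite[\S\S3--5]{JM} for these notions.

\begin{lemma}
The function $\Psi$ attains its minimum for every $y\in U$. The minimum has the same value for all $y$ in a dense open set $U_0\subseteq U$.
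\end{lemma}

\begin{proof}
Fix $(\phi,y)$ and a log resolution of $\sum\divi\phi_j$, with simple normal crossing divisor $\sum E_i$. Replace $v$ by the monomial valuation with the same values on the $E_i$. This preserves each $v(\phi_j)$, does not increase $a(v)$, and can only enlarge the center. So it suffices to minimize over $u$ and finitely many cones of weights, one for each stratum whose image contains $y$. On these, $\Psi$ is continuous. It is also proper, because $\phi_0=1$ gives
\begin{equation}\label{eq:proper}
 \Psi\geq\bigl(\tau u+a(v)\bigr)^\theta.
\end{equation}

The admissible bases form an algebraic variety. Stratify it so that there is a simultaneous log resolution over each piece. The multiplicities and discrepancies of the $E_i$ are constant on each piece, and it is a constructible condition on $(\phi,y)$ that $y$ lie in the image of a given stratum. Hence $\min_{u,v}\Psi$ takes finitely many values, each on a constructible set of pairs $(\phi,y)$. Both claims follow, the second by Chevalley's theorem.
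\end{proof}

Shrink $U_0$ so that it lies in the open set from the definition of largeness. Take $y\in U_0$ and a minimizer $(u,v,\phi)$, and define
\[
 \mu=\frac{\tau u+a(v)}{\theta},\qquad
 c_j=\mu\cdot\frac{\exp(-ue_j-v(\phi_j))}{\sum_i\exp(-ue_i-v(\phi_i))}.
\]
Then
\begin{equation}\label{eq:weights}
 \sum_jc_j=\mu\geq\tau u/\theta,\qquad c_j\leq\mu\exp(-\delta e_j).
\end{equation}
Since $\dim R_e=O(e^n)$, we have $\Psi(\delta,0,\phi)=O(\delta^{\theta-n})$, uniformly in $M$. By \eqref{eq:proper}, both $u$ and $\mu$ therefore tend to zero with $\delta$, uniformly in $M$ and $y$.

We will use minimality through the following consequence of differentiating $\log\Psi$.
\begin{enumerate}
\item[($\ast$)] Suppose that for all small $\eps>0$, we can change $(u,v)$ so that $\tau u+a(v)$ increases by at most $\eps\xi$, while each $ue_j+v(\phi_j)$ increases by at least $\eps\xi_j+o(\eps)$. Then $\sum c_j\xi_j\leq\xi$.
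\end{enumerate}

\newpar
We claim that \emph{the center of $v$ is the point $y$}, provided that $\delta$ is small and $M$ is big. Suppose instead that the center $C$ has dimension $s\geq1$. In this paragraph, we deform $v$ towards a general point of $C$.

The valuation $v$ is monomial along a stratum of a log resolution, with weights $w_1,\dots,w_p>0$; the trivial valuation is the case $p=0$. Take a general point of the stratum, and let $y_1\in C\cap U_0$ be its image. Choose $z_1,\dots,z_s\in R_1$ that restrict to local coordinates on $C$ centered at $y_1$. By generic smoothness, there are local coordinates
\[
 x_1,\dots,x_{n-s},z_1,\dots,z_s
\]
on the resolution such that $x_1,\dots,x_p$ define the divisors through the stratum. Put $w_i=0$ for $i>p$. Order the monomials $x^\alpha z^\beta$ first by $w\cdot\alpha$, then by $\abs\beta=\sum\beta_i$, and then lexicographically. The \emph{leading exponent} of a nonzero function is the least $(\alpha,\beta)$ in its power series. It is additive on products.

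By Gaussian elimination, there is an admissible basis whose leading exponents $(\alpha_j,\beta_j)$ are distinct. Its members span every subspace of the form $\{\psi\in R_e:v(\psi)\geq\gamma\}$. It therefore minimizes each partial sum $\sum_{e_j\leq e}\exp(-v(\phi_j))$, and by summation by parts, it minimizes $\Psi(u,v,\cdot)$. So we may assume that $\phi$ is this basis. Since $y_1\in U_0$, the triple $(u,v,\phi)$ is also a minimizer at $y_1$.

Let $v_\eps$ be the monomial valuation with weight $w_i$ on $x_i$ and weight $\eps$ on each $z_i$. Its center is $y_1$, and for small $\eps>0$,
\[
 a(v_\eps)=a(v)+s\eps,\qquad v_\eps(\phi_j)=v(\phi_j)+\eps\abs{\beta_j}.
\]
From ($\ast$), we conclude that
\begin{equation}\label{eq:moment}
 \sum_jc_j\abs{\beta_j}\leq s.
\end{equation}

\newpar
Next, we show that \eqref{eq:moment} is incompatible with the largeness of $A$. For $e\leq M$, let $S_\alpha(e)\subset\NN^s$ be the set of those $\beta$ for which $(\alpha,\beta)$ is the leading exponent of an element of $R_e$. Then
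\[
 S_\alpha(e)+S_0(e')\subseteq S_\alpha(e+e'),\qquad \{0,1\}^s\subseteq S_0(n).
\]

Since $A$ is large, $C$ has degree at least $\ell^s$. So $s$ general linear functions generate a subfield of index at least $\ell^s$ in $\CC(C)$, and one more general linear function is a primitive element. Taking monomials in these functions, we see that the image of $R_{q+\ell^n}$ in $\CC(C)$ has dimension at least $\ell^s\binom{q+s}{s}\geq\lambda^s/s!$. If a function does not vanish on $C$, its terms with $w\cdot\alpha=0$ form its restriction to $C$, which is a power series in $z$ alone. Hence $\#S_0(q+\ell^n)\geq\lambda^s/s!$.

For nonempty finite sets $S,S'\subset\ZZ^s$, the Brunn--Minkowski inequality for $S+[0,1]^s$ and $S'+[0,1]^s$ says that
\[
 \#\bigl(S+S'+\{0,1\}^s\bigr)^{1/s}\geq(\#S)^{1/s}+(\#S')^{1/s}.
\]
In terms of $\rho_\alpha(e)=(s!\,\#S_\alpha(e))^{1/s}$, we obtain
\begin{equation}\label{eq:growth}
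 \rho_\alpha(e+b)\geq\rho_\alpha(e)+\lambda
 \qquad\text{if $\rho_\alpha(e)>0$ and $e+b\leq M$.}
\end{equation}

For each $\alpha$, list the basis elements with $\alpha_j=\alpha$ in order of increasing degree $e_j$. They all have the same value under $v$, and so their weights $c_j$ are proportional to $\exp(-ue_j)$. For $\rho>0$, let $c_\alpha(\rho)$ be the weight of the element in position $\lceil\rho^s/s!\rceil$ of this list, or zero if there is none. Then
\[
 \sum_\alpha\int_0^\infty c_\alpha(\rho)\frac{\rho^{s-1}}{(s-1)!}\,d\rho=\mu,
 \qquad\text{and we put}\qquad
 I=\sum_\alpha\int_0^\infty c_\alpha(\rho)\frac{\rho^{s}}{(s-1)!}\,d\rho.
\]

The exponents $\beta_j$ in one list are distinct. So the one with the $i$-th smallest value of $\abs\beta$ satisfies $i\leq\binom{\abs\beta+s}{s}$, and therefore $(s!\,i)^{1/s}\leq\abs\beta+s$. The weights decrease along each list, and the rearrangement inequality and \eqref{eq:moment} give
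\begin{equation}\label{eq:upper}
 I\leq\sum_jc_j\bigl(\abs{\beta_j}+s\bigr)\leq s(1+\mu).
\end{equation}

On the other hand, \eqref{eq:growth} shows that $c_\alpha(\rho+\lambda)\geq\exp(-ub)\,c_\alpha(\rho)$, unless the element at $\rho$ has degree greater than $M-b$. Substitute $\rho+\lambda$ for $\rho$ in $I$, and use $(\rho+\lambda)^s\geq\rho^s+s\lambda\rho^{s-1}$. The result is
\begin{equation}\label{eq:lower}
 \exp(ub)\,I\geq I+s\lambda\mu-\eta\mu,
\end{equation}
where $\eta\mu$ bounds the contribution of the elements of degree greater than $M-b$. As $\rho\leq n\dim R_M$ on the support of $c_\alpha$, we can take
\[
 \eta=\exp\bigl(-\delta(M-b)\bigr)\cdot\dim R_M\cdot\bigl(n\dim R_M+n\lambda\bigr)
\]
by \eqref{eq:weights}. For fixed $\delta$, this tends to zero as $M\to\infty$. Once $\eta<\lambda$, we can combine \eqref{eq:weights}, \eqref{eq:upper} and \eqref{eq:lower} to get
\[
 \frac{\exp(ub)-1}{u}\,(1+\mu)\geq(\lambda-\eta)\frac{\tau}{\theta}.
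\]
The left side tends to $b$ as $\delta\to0$, uniformly in $M$ and $y$. This contradicts \eqref{eq:constants} for small $\delta$ and big $M$, and proves the claim.

\newpar
We can now finish the proof of Proposition~\ref{prop:point}. View $\divi\phi_j$ as a member of $\abs{e_j\ell A}$, and put $\Gamma_0=\sum c_j\divi\phi_j$. Increasing $u$ in ($\ast$) gives $\sum c_je_j\leq\tau$, and so $t'A-\Gamma_0$ is nef. Replacing $v$ by $(1-\eps)v$ gives $v(\Gamma_0)\geq a(v)$.

Let us show that $(W,\Gamma_0)$ is log canonical at $y$. Take a divisorial valuation $v'$ whose center contains $y$, and put $\gamma=a(v)+\eps a(v')$. For every $j$ with $\phi_j(y)=0$, choose a positive rational number $\nu_j\leq v(\phi_j)+\eps v'(\phi_j)$, within $\eps^2$ of this bound. On the other $\phi_j$, both valuations vanish. Let $\mathfrak c$ be the ideal generated by the functions $\phi_j^{N/\nu_j}$, for a divisible $N$. The summation formula for multiplier ideals \cite{Takagi,JowMiller} states that
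\[
 \shJ\bigl(\mathfrak c^{\gamma/N}\bigr)
 =\sum_{\gamma_j\geq0,\ \sum\gamma_j=\gamma}\shJ\Bigl(\sum_j\frac{\gamma_j}{\nu_j}\divi\phi_j\Bigr).
\]
On each divisor on the right, $v+\eps v'$ takes a value of at least $\gamma$, and so none of these divisors is klt at $y$. The left side is thus nontrivial at $y$. This means that there is a multiple $v''$ of a divisorial valuation, with center containing $y$, such that $v''(\mathfrak c)=N$ and $a(v'')\leq\gamma$. In particular, $v''(\phi_j)\geq\nu_j$. Replacing $v$ by $v''$ in ($\ast$), we get $v'(\Gamma_0)\leq a(v')$, as required.

Finally, let $E$ be a general hyperplane section through $y$, and fix a small rational $\eps>0$. Replace each $c_j$ by a very slightly smaller rational number, and add $\eps E$. The resulting divisor $\Gamma_1$ is klt on a punctured neighborhood of $y$, by Bertini's theorem. It is not klt at $y$, because $v(E)>0$, and $tA-\Gamma_1$ is ample. Multiplying $\Gamma_1$ by its log canonical threshold at $y$ makes the multiplier ideal radical near $y$, hence equal to $\mathfrak m_y$. \qed

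\newpar
Here is the non-vanishing statement that we need.

\begin{lemma}\label{lem:nonvanishing}
Let $h\colon Z\to Y$ be an algebraic fiber space of relative dimension $k$, with $d=\dim Y\geq0$, and let $H$ be an ample Cartier divisor on $Y$. Let $A$ be a nef $\QQ$-divisor on $Z$ that is large on the very general fiber. If $L$ is an integral divisor such that $L-d\,h^*H-kA$ is big, then $H^0(Z,K_Z+L)\neq0$.
\end{lemma}

\begin{proof}
For small rational $\eps>0$, the divisor $L-(d+\eps)h^*H-(k+\eps)A$ is still big. After a birational modification of $Z$, it is $\QQ$-linearly equivalent to an ample divisor plus an effective divisor $\Gamma$ with simple normal crossing support. Absorb the ample part into $A$, and subtract $\lfloor\Gamma\rfloor$ from $L$. We may thus assume that
\[
 L\sim_{\QQ}(d+\eps)h^*H+(k+\eps)A+\Gamma,
\]
where $A$ is ample and large on the very general fiber, and $\lfloor\Gamma\rfloor=0$.

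Let $y\in Y$ be very general, so that $(Z,\Gamma)$ is log smooth over a neighborhood of $y$. If $d\geq1$, Proposition~\ref{prop:point} gives a divisor $\Gamma_Y$ with $(d+\eps)H-\Gamma_Y$ ample and $\shJ(\Gamma_Y)=\mathfrak m_y$ near $y$. Near the fiber $Z_y$, the pair $(Z,\Gamma+h^*\Gamma_Y)$ is locally a product, and so its multiplier ideal is the ideal of $Z_y$ \cite[Prop.~9.5.22]{Lazarsfeld}. By Nadel vanishing \cite[Thm.~9.4.8]{Lazarsfeld}, the restriction map
\[
 H^0(Z,K_Z+L)\to H^0\bigl(Z_y,K_{Z_y}+L\vert_{Z_y}\bigr)
\]
is surjective. For $d=0$, this is trivially true.

The target is nonzero if $k=0$. If $k\geq1$, apply Proposition~\ref{prop:point} to $A\vert_{Z_y}$, with $t=k+\eps$, at a general point $z$ outside the support of $\Gamma$. Nadel vanishing on $Z_y$ then gives a section that does not vanish at $z$.
\end{proof}

\newpar\label{par:proof}
We now prove Theorem~\ref{thm:main}. The inequality \eqref{eq:bound} is strict, and so we may increase $\sigma$ slightly to a positive rational number for which $K_Y+\sigma H$ is big. Construct $Z$, $A$ and $D_Z$ as in \S\ref{par:model}. Lemma~\ref{lem:descent}, applied to the hypothesis and to \eqref{eq:A}, gives
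\[
 m_0D_Z\succeq h^*H,\qquad r(\sigma m_0+1)D_Z\succeq r(D_Z+\sigma h^*H)\succeq A.
\]
The nef divisor $A+h^*H$ is big because $A^k\cdot(h^*H)^d>0$, and so $D_Z$ is big. With $L_m$ as in Lemma~\ref{lem:round}, we have
\[
 (L_m-h^*H)-d\,h^*H-kA\succeq\bigl(m-1-(d+1)m_0-kr(\sigma m_0+1)\bigr)D_Z,
\]
and the right side is big by \eqref{eq:bound}. Lemma~\ref{lem:nonvanishing} shows that $K_Z+L_m-h^*H$ is effective, and Lemma~\ref{lem:round} completes the proof. \qed

\newpar
When $m_0$ is big compared to $\dim X$, the same argument gives a bound that is additive in $m_0$. For this, we use the effective Iitaka fibration theorem from the recent preprint \cite[Thm.~1.1]{UI}: for every $n$, there is an integer $r_n$ such that $\abs{r_nK_X}$ defines the Iitaka fibration of every smooth projective $n$-fold with $K_X$ pseudo-effective.

\begin{theorem}\label{thm:additive}
Let $n=\dim X$, and suppose that $m_0K_X-f^*H$ is pseudo-effective. Then $mK_X-f^*H$ is effective for every integer $m>m_0+nr_n+1$ with $H^0(F,mK_F)\neq0$.
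\end{theorem}

\begin{proof}
We saw in \S\ref{par:proof} that $D_Z$ is big, and so $g$ is the Iitaka fibration of $X$. We may therefore choose the model in \S\ref{par:model} so that the moving part of $\abs{r_nK_X}$ is $g^*A_0$, for a free and big divisor $A_0$ on $Z$. By Lemma~\ref{lem:descent}, we have $r_nD_Z\succeq A_0$. Hence
\[
 (L_m-h^*H)-(\dim Z)A_0\succeq(m-1-m_0-nr_n)D_Z
\]
is big. Now apply Lemma~\ref{lem:nonvanishing} to the map from $Z$ to a point, and then Lemma~\ref{lem:round}.
\end{proof}

\newpar
To see that Theorem~\ref{thm:main} is optimal, we use fibrations with multiple fibers. Let $Z$ be smooth and projective, and let $\Sigma$ be a smooth divisor, possibly empty. Let $C_1,\dots,C_N$ be general members of a free linear system, and let $\widetilde Z\to Z$ be the normal covering obtained by taking $e$-th roots of the ratios of their equations. Its Galois group $(\ZZ/e)^{N-1}$ acts freely by translations on a suitable abelian variety $T$. Let $X$ be a resolution of the diagonal quotient of $\widetilde Z\times T$, and let $\Delta$ be the preimage of $\Sigma$.

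The variety $\widetilde Z$ is smooth except over $\bigcap C_i$. Suppose that its singularities are canonical and lie away from $\Sigma$. Taking invariants, we find that
\begin{equation}\label{eq:example}
 g_*\shO_X\bigl(m(K_X+\Delta)\bigr)=\shO_Z\bigl(\lfloor mD_Z\rfloor\bigr),
 \qquad D_Z=K_Z+\Sigma+\Bigl(1-\frac1e\Bigr)\sum_iC_i,
\end{equation}
where $g\colon X\to Z$ is the projection. For $m=ej+1$, we have $\lfloor mD_Z\rfloor=K_Z+\Sigma+jeD_Z$.

\begin{example}\label{ex:zero}
Let $d\geq1$ and $e\geq2$, and suppose that $e-1$ divides $d+2$; the value $e=2$ is always allowed. Take $Z=Y=\PP^d$, $H=\shO(1)$ and $\Sigma=0$, with $N=(e(d+1)+1)/(e-1)$ hyperplanes. Then $\widetilde Z$ is smooth, $F$ is an abelian variety, and $eD_Z\sim H$. So we can take $m_0=e$. For
\[
 m=(d+1)m_0+1,
\]
the sheaf in \eqref{eq:example} is trivial, and $mK_X-f^*H$ is not effective. Thus the bound for $k=0$ and $\Delta=0$ is optimal for every $d$, and also for every integer $m_0\geq2$.
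\end{example}

\begin{example}\label{ex:pairs}
Let $d,k\geq1$ and put $a=2d+3$. Let $Z=\PP(\shO(a)\oplus\shO^{\oplus k})$ over $Y=\PP^d$, with tautological class $\xi$, and write $H$ also for the pullback of the hyperplane class. Take $\Sigma\in\abs{\xi-aH}$, $e=2$, and $N=2k+1$ members of $\abs\xi$. These have no common point on $\Sigma\cong\PP^{k-1}\times\PP^d$. Over a common point, $\widetilde Z$ is the quotient of a smooth germ by an involution whose fixed locus has codimension $N\geq3$, and so it is terminal.

We have $K_Z+\Sigma\sim-k\xi-(d+1)H$, and therefore $2D_Z\sim\Sigma+H$. So we can take $m_0=r=2$. For $j=ka+d+1$, we get
\[
 m=2j+1=(kr+1)\bigl((d+1)m_0+1\bigr),\qquad \lfloor mD_Z\rfloor\sim(j-k)\Sigma.
\]
Hence $f_*\shO_X(m(K_X+\Delta))=\operatorname{Sym}^{j-k}\bigl(\shO\oplus\shO(-a)^{\oplus k}\bigr)$. This sheaf is nonzero, but it has no sections after twisting by $\shO(-1)$. So the bound for pairs is optimal for every $d$ and $k$.
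\end{example}

\newpar
For $k>0$, one might hope to replace $r$ by the least degree in which $F$ has a pluricanonical form. This fails, even for $Y=\PP^1$ and $\Delta=0$.

\begin{example}
Let $P$ be a line bundle of order $N\geq3$ on an elliptic curve $E$, and let $H=\shO_{\PP^1}(1)$. Put $W=\PP(\shO\oplus P\boxtimes H)$ over $E\times\PP^1$, with tautological class $\xi$. The divisor $M=\xi-K_W=3\xi+H-P$ has the property that $NM$ is free. A general member $X$ of $\abs{\shO(N)}$ on $\PP_W(\shO(M)\oplus\shO^{\oplus(N-1)})$ is therefore smooth, and by adjunction, $K_X$ is the pullback of $\xi$.

For the projection $f\colon X\to\PP^1$, we have $\kappa(F)=1$ and $H^0(F,K_F)\neq0$. The class $K_X-f^*H$ is pseudo-effective, since $\xi-P-H$ is effective. Nevertheless,
\[
 H^0(X,mK_X-f^*H)=\bigoplus_{i=0}^mH^0(E,P^{i})\otimes H^0\bigl(\PP^1,\shO(i-1)\bigr)
\]
vanishes for all $m<N$. This also shows that the constant in Theorem~\ref{thm:additive} has to depend on $\dim X$.
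\end{example}

\newpar
One question is left open. The boundary $\Sigma$ is essential to Example~\ref{ex:pairs}, and so the examples do not determine the best bound when $\Delta=0$ and $k>0$. Can the factor $(d+1)m_0+1$ that multiplies $kr$ be lowered in that case?

\end{document}
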